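\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,cite}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\fin}{fin}
\newcommand{\dual}{\overleftarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the classification of Cross varieties of aperiodic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev has recently proved that there are exactly 22 almost Cross varieties of aperiodic monoids, and that a variety of aperiodic monoids containing none of them is Cross. We give a simpler proof. Instead of describing subvarieties, we bound the length of the identities needed to define them. Apart from the classical case of idempotent monoids, our proof of the Cross property uses no earlier finite basis theorem and no description of a subvariety lattice.
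\end{abstract}

\maketitle

\section{Introduction}

A variety of algebras is \textit{Cross} if it has a finite identity basis, a finite generating algebra and a finite lattice of subvarieties. The minimal varieties that are not Cross are \textit{almost Cross}. Every finite group generates a Cross variety~\cite{OP}, yet there are continuum many almost Cross varieties of groups~\cite{Koz}. For monoids, attention has therefore centred on the \textit{aperiodic} ones, which have no non-trivial subgroups.

The first almost Cross varieties of aperiodic monoids were found by Wismath~\cite{Wis} and Jackson~\cite{Jac}. Complete lists followed for aperiodic monoids with central idempotents~\cite{Lee13} or commuting idempotents~\cite{Gus25}, and for $J$-trivial monoids~\cite{GLeeZ}. Gusev~\cite{Gus26} then settled the general case with a list of 22 varieties.

His proof that a variety excluding this list is Cross rests on several substantial results. It uses the subvariety lattices of $\mathbf F$, $\mathbf E$ and $\mathbf H$ \cite{GV,JL,GLeeZ} and the classification in \cite[Proposition~4.1]{Gus25}. It also uses three descriptions of relative identity bases \cite{GLiZ,GLeeZ,GS25}, the first of which involves eight infinite series of identities.

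We prove this implication without any of them, quoting only Wismath's theorem and Jackson's elementary lemma on isoterms. A locally finite variety is Cross as soon as its subvarieties are defined by identities of bounded length, and one need not know what these identities are. Two arguments provide the bound. When $xyxz\approx xyxzx$ holds, we erase all but a few letters of an identity and recover it by a substitution (Proposition~\ref{P:first}). In all remaining cases, we pass to identities with at most two multiple letters and shorten them (Propositions~\ref{P:local} and~\ref{P:second}). As in~\cite{Gus26}, we take from the literature that the 22 varieties are not Cross and that 17 of them are minimal. The minimality of the other five is proved here.

Several ingredients are borrowed. The depth of a letter is due to Gusev and Vernikov~\cite{GV}. Removing adjacent inversions and working with stable sets of words are methods developed by O.~Sapir \cite{Sap15,Sap21}. For the varieties $\mathbf O_1$, $\mathbf O_2$, $\mathbf O_3$ taken one at a time, reductions to two multiple letters go back to Lee~\cite{Lee12} and to Gusev and Sapir \cite{GS22,GS25}. The lemmas that extract an identity from the absence of a variety are essentially known; we indicate their origins and give short proofs. The final case division follows \cite{GS22,Gus26}.

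Section~\ref{S:prelim} fixes notation and defines the 22 varieties. Section~\ref{S:cross} contains the two bounds and the reductions to them. The theorem is proved in Section~\ref{S:main}.

\section{Preliminaries}\label{S:prelim}

\subsection{Words, identities, blocks}

A letter is \textit{simple} in a word if it occurs once, and \textit{multiple} if it occurs more often. An occurrence of a letter other than the first is \textit{repeated}. If $\mathbf u=\mathbf u_0t_1\mathbf u_1\cdots t_m\mathbf u_m$, where $t_1,\dots,t_m$ are all the simple letters, then the $\mathbf u_j$ are the \textit{blocks} of $\mathbf u$. The words $\ini(\mathbf u)$ and $\fin(\mathbf u)$ retain only the first and only the last occurrences, respectively. The word $\mathbf u(\mathscr Y)$ retains only the letters in $\mathscr Y$. To \textit{restrict} an identity to $\mathscr Y$ is to do this on both sides. An arrow denotes the dual of a monoid or variety.

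Suppose that each letter occurs equally often in $\mathbf u$ and $\mathbf v$, and match its $j$th occurrences in the two words. An \textit{inversion} is a pair of occurrences ordered differently in $\mathbf u$ and $\mathbf v$. If $\mathbf u\ne\mathbf v$, some inversion is adjacent in $\mathbf u$. Interchanging its members removes it and creates no new one.

A word is an \textit{isoterm} for a variety if it is equivalent there to no other word. For a set $\mathscr W$ of words, $\mathbf M(\mathscr W)$ is the variety generated by the quotient of the free monoid by the ideal of words that are not factors of members of $\mathscr W$.

\begin{lemma}[{\cite[Lemma~3.3]{Jac}}]\label{L:iso}
A variety contains $\mathbf M(\mathscr W)$ if and only if every word in $\mathscr W$ is an isoterm for it.
\end{lemma}

A variety of aperiodic monoids satisfies $x^n\approx x^{n+1}$ for some $n\ge2$, and $n$ always has this meaning. We call a variety \textit{non-degenerate} if $xy$ is an isoterm for it. A degenerate aperiodic variety is commutative or idempotent, since it satisfies $xy\approx yx$ or $x\approx x^k$ with $k\ne1$.

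In a non-degenerate variety, the two sides of an identity have the same letters, and the same simple letters in the same order. So their blocks correspond. By substituting into simple letters, we may multiply two corresponding blocks by the same word on either side.

\begin{lemma}\label{L:inv}
Let $\mathbf u\approx\mathbf v$ hold in a non-degenerate aperiodic variety $\mathbf V$.
\begin{itemize}
\item[(i)] If $\mathbf V$ violates $xtx^n\approx x^2tx^n$, then the numbers of occurrences of a letter before a given simple letter in $\mathbf u$ and in $\mathbf v$ are equal or both at least $2$.
\item[(ii)] If $\mathbf V$ violates $\theta\colon x^nyzx^n\approx x^nyxzx^n$, then corresponding blocks contain the same letters.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise $x^itx^n\approx x^jtx^n$ holds with $i<j$ and $i\le1$. Multiplying by $x$ if necessary, assume $i=1$. Iteration gives $xtx^n\approx x^ntx^n$, and multiplying this by $x$ gives $x^2tx^n\approx x^ntx^n$.

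(ii) Otherwise $x^nyzx^n\approx x^nyx^nzx^n$ holds. The substitution $y\mapsto yx$ does not change the value of the right side, so $\theta$ follows.
\end{proof}

\subsection{The 22 varieties}

Let $\mathbf A_0$, $\mathbf A$ and $\mathbf K$ be generated by the monoids
\begin{align*}
A_0&=\langle a,b\mid a^2=a,\ b^2=b,\ ba=0\rangle,\\
A&=\langle a,b,c\mid a^2=a,\ b^2=b,\ ab=ca=0,\ ac=cb=c\rangle,\\
K&=\langle a,b,c\mid a^2=a,\ b^2=b^3,\ abc=ac=ba=b^2c=0,\ bcb^2=bcb,\ ca=c\rangle.
\end{align*}
Writing $\mathbf V\Sigma$ for the subvariety of $\mathbf V$ defined by $\Sigma$, put
\begin{align*}
\mathbf B&=\var\{x\approx x^2\},\qquad \mathbf F=\var\{xyxz\approx xyxzx,\ x^2y^2\approx y^2x^2\},\\
\mathbf H&=\var\{xyx\approx x^2yx\approx xyx^2,\ (xy)^2\approx(yx)^2,\ xty^2x\approx xtxy^2x\},\\
\mathbf P&=\var\{xyx\approx xyx^2,\ x^2y^2\approx y^2x^2,\ xyzxy\approx yxzxy,\ x^2yty\approx xyxty\approx yx^2ty\},\\
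\mathbf E&=\var\{xyx\approx x^2yx\approx xyx^2,\ xy^2x\approx x^2y^2\},\\
\mathbf R&=\mathbf E\{xyzxy\approx xyzyx\},\qquad \mathbf R_2=\mathbf E\{xzytxy\approx xzytyx\},\\
\mathbf L&=\mathbf M(\{xt_1x\cdots t_mx\mid m\ge1\}),\quad \mathbf Y_1=\mathbf M(xzxyty),\quad \mathbf Y_2=\mathbf M(xyzxty,xzytxy),\\
\mathbf N&=\mathbf A\vee\mathbf R_2,\qquad \mathbf S=\mathbf A_0\vee\mathbf R_2\vee\dual{\mathbf R_2},\qquad \mathbf Z=\mathbf A\vee\dual{\mathbf A}.
\end{align*}
Below, $m\ge1$ and the permutations $\pi,\pi'$ are arbitrary. The variety $\mathbf I$ is defined by $xyx\approx xyx^2$, $x^2y^2\approx y^2x^2$, $xyzxy\approx yxzxy$, $xyxztx\approx xyxzxtx$ and
\begin{equation}\label{e:I}
xz_{1\pi}\cdots z_{m\pi}x\,t_1z_1\cdots t_mz_m\approx x^2z_{1\pi}\cdots z_{m\pi}\,t_1z_1\cdots t_mz_m.
\end{equation}
The variety $\mathbf G$ is defined by $xyxz\approx xyxzx$, $xyxty\approx x^2yty$ and
\begin{equation}\label{e:G}
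\mathbf w\,xy\prod_{i=1}^{2m}x_{i\pi}z_{i\pi'}\approx\mathbf w\,yx\prod_{i=1}^{2m}x_{i\pi}z_{i\pi'},
\end{equation}
where $\mathbf w=(\prod_{i=1}^mx_it_i)\,x\,z_1\cdots z_{2m}\,y\,(\prod_{i=m+1}^{2m}t_ix_i)\,t$. Gusev's list consists of the 22 varieties
\begin{equation}\label{e:list}
\mathbf B,\ \mathbf L,\ \mathbf S,\ \mathbf Y_1,\ \mathbf Y_2,\ \mathbf Z,\quad\text{and}\quad \mathbf F,\ \mathbf G,\ \mathbf H,\ \mathbf I,\ \mathbf K,\ \mathbf N,\ \mathbf P,\ \mathbf R\ \text{ with their duals}.
\end{equation}

\begin{proposition}\label{P:known}
\textup{(i)} The varieties $\mathbf B$ \cite{Wis}, $\mathbf F$ \cite{GV}, $\mathbf H$ and $\mathbf Z$ \cite{GLeeZ}, $\mathbf I$ \cite{Gus20}, $\mathbf K$ \cite{GS22}, $\mathbf L$ \cite{Lee13}, $\mathbf P$ \cite{Gus25}, $\mathbf R$ \cite{JL}, $\mathbf Y_1$ and $\mathbf Y_2$ \cite{Jac} are almost Cross.

\textup{(ii)} The varieties $\mathbf G$ \cite{GLiZ}, $\mathbf N$ \cite{Sap23} and $\mathbf S$ \cite{GS25} are not finitely based.
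\end{proposition}

In $\mathbf E$, every occurrence of a multiple letter can be squared, and idempotents satisfy $efe=ef$, so they form a left regular band. Hence a block $\mathbf w$ can be replaced in $\mathbf E$ by $\ini(\mathbf w)$ with each letter squared.

\subsection{A criterion for the Cross property}

\begin{lemma}\label{L:crit}
Let $\mathbf V$ be a locally finite aperiodic variety not containing $\mathbf B$. If there is a number $N$ such that every non-degenerate subvariety of $\mathbf V$ is defined by identities of length at most $N$, then $\mathbf V$ is Cross.
\end{lemma}

\begin{proof}
Up to renaming, there are finitely many such identities. A degenerate subvariety either lies in the Cross variety $\mathbf V\cap\mathbf B$ or equals $\var\{xy\approx yx,\,x^k\approx x^{k+1}\}$ with $k\le n$. So $\mathbf V$ is finitely based and has finitely many subvarieties. The ascending chain of varieties generated by its finite free monoids therefore reaches $\mathbf V$.
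\end{proof}

\section{Certain Cross varieties}\label{S:cross}

\subsection{The varieties satisfying $xyxz\approx xyxzx$}

In this subsection all varieties satisfy
\begin{equation}\label{e:two}
xyxz\approx xyxzx,
\end{equation}
and $\equiv$ denotes equivalence modulo this identity. It deletes third and later occurrences, so we assume that no letter occurs more than twice in a word. These varieties are thus locally finite. They satisfy $x^2z\approx x^2zx$ and so do not contain $\mathbf B$.

A letter \textit{opens} at its first occurrence, \textit{closes} at its second, and \textit{spans} what lies between. A simple letter is regarded as closing at infinity. A factor is \textit{closed} at a place to its right if all its letters have closed by then. A copy of the factor can be inserted at such a place.

A simple letter has \textit{depth} $0$. The depth of a multiple letter is one more than the least depth of a letter whose opening it spans, and is $\infty$ if there is none.

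Given a word $\mathbf{cr}$ and a \textit{level} $l\ge-1$, write
\[
\mathbf r=\mathbf h\,\mathbf r_l\cdots\mathbf r_1\mathbf r_0,
\]
where $\mathbf r_j\cdots\mathbf r_0$ is the shortest suffix of $\mathbf r$ containing all openings in $\mathbf r$ of letters of depth at most $j$. Call a letter \textit{long} if it opens in $\mathbf c$ and does not close in $\mathbf{ch}$. The definition of depth gives two facts.
\begin{itemize}
\item[(D1)] A letter of depth greater than $j$ that opens before $\mathbf r_j$ closes by the end of $\mathbf r_j$. Indeed, it is multiple and cannot span the first letter of $\mathbf r_{j-1}\cdots\mathbf r_0$.
\item[(D2)] A letter of depth at most $l+1$ that opens in $\mathbf c$ is long if no letter of smaller depth opens later in $\mathbf c$. Indeed, it is simple or spans an opening in $\mathbf r_l\cdots\mathbf r_0$.
\end{itemize}
The next lemma shows that $l+1$ letters can stand in for the whole of $\mathbf r$.

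\begin{lemma}\label{L:restore}
Let $\mathscr Z$ be a set of long letters. For $z\in\mathscr Z$, let $\varphi(z)$ be a factor of $\mathbf c$ none of whose letters closes later than $z$. Then $\varphi$ extends to a set $\mathscr S$ of at most $l+1$ letters of depth at most $l$, opening in $\mathbf r$, so that
\[
\mathbf c\,\varphi\bigl(\mathbf r(\mathscr S\cup\mathscr Z)\bigr)\,\mathbf r'\equiv\mathbf{cr}\quad\text{for some }\mathbf r'\in\{1,\mathbf r\}.
\]
\end{lemma}

\begin{proof}
If $\mathbf r=\mathbf h$, then long letters are simple, and we take $\mathscr S=\varnothing$ and $\mathbf r'=\mathbf r$. Otherwise take $\mathbf r'=1$. A non-empty $\mathbf r_j$ begins with the opening of a letter $s_j$ of depth $j$. If $j>0$, then $s_j$ spans an opening of depth $j-1$, so it closes in $\mathbf r_{j-1}$ by (D1). Hence the non-empty factors are $\mathbf r_m,\dots,\mathbf r_0$ for some $m$.

Put $\mathscr S=\{s_m,\dots,s_0\}$, $\varphi(s_m)=\mathbf{hr}_m$, and $\varphi(s_j)=\mathbf r_j$ for $j<m$. Then $\mathbf r(\mathscr S\cup\mathscr Z)=s_m\mathbf f_m\cdots s_0\mathbf f_0$, where $\mathbf f_j$ consists of $s_{j+1}$ (if $j<m$) and the letters of $\mathscr Z$ closing in $\mathbf r_j$. By (D1) and the hypothesis, the images of these letters are closed at the end of $\mathbf r_j$. So every $\varphi(\mathbf f_j)$ can be deleted.
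\end{proof}

The set $\mathscr S$ and the extension depend only on $\mathbf r$ and on which letters occur in $\mathbf c$. The lemma therefore applies at once to both sides of an identity with a common suffix $\mathbf r$.

Following \cite{GV,GLiZ}, put $\mathbf b_0=1$ and $\mathbf b_k=x_{k-1}x_k\,\mathbf b_{k-1}$, and consider the identities
\[
\kappa_k\colon\ xx_kx\,\mathbf b_k\approx x^2x_k\,\mathbf b_k\quad(k\ge0),\qquad\qquad \nu\colon\ xzyt\,xy\,s^2z\approx xzyt\,yx\,s^2z.
\]
Shifting the indices shows that $\kappa_k$ implies $\kappa_{k+1}$. To \textit{contract} a letter $x$ is to replace $x\mathbf px$ by $x^2\mathbf p$. A letter is \textit{stable} in $\mathbf u\approx\mathbf v$ if the same occurrences precede its opening in $\mathbf u$ and in $\mathbf v$. Part (ii) below adapts the proof of \cite[Lemma~3.3]{GLiZ}.

\begin{lemma}\label{L:kappa}
\textup{(i)} The identity $\kappa_k$ permits the contraction of any letter of depth greater than $k$.

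\textup{(ii)} Let a non-degenerate variety satisfy $\mathbf u\approx\mathbf v$. If some letter of depth at most $k$ in $\mathbf u$ is unstable, then the variety satisfies $\kappa_k$.
\end{lemma}

\begin{proof}
(i) This is clear for $k=0$. Otherwise let the word be $\mathbf ax\mathbf px\mathbf r$ and factor $\mathbf r$ at level $k-1$. In $\kappa_k$, substitute $x_k\mapsto\mathbf p$, $x_{k-1}\mapsto\mathbf{hr}_{k-1}$ and $x_j\mapsto\mathbf r_j$ for $j<k-1$, and multiply by $\mathbf a$ on the left. By (D1), the images of the second occurrences of $x_k,\dots,x_1$ can be deleted.

(ii) Let $x_d$ be an unstable letter of least depth $d$. For $j=d,\dots,1$, choose $x_{j-1}$ of depth $j-1$ whose opening is spanned by $x_j$. Then $\mathbf u(x_d,\dots,x_0)=x_d\mathbf b_d$. The same holds for $\mathbf v$ because $x_{d-1},\dots,x_0$ are stable.

Some further letter $x$ occurs $i$ times before the first $x_d$ on one side and $j>i$ times on the other. Restrict to $x,x_d,\dots,x_0$ and substitute $x_{d-1}\mapsto x^2x_{d-1}$; if $d=0$, multiply by $x^2$ on the right instead. We obtain $x^ix_dx^{2-i}\mathbf b_d\approx x^jx_dx^{2-j}\mathbf b_d$. Left multiplication by $x^{1-i}$ gives $\kappa_d$.
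\end{proof}

A \textit{gap} is the factor between an opening and the next opening or the end of the word. A \textit{rearrangement} is an identity whose sides differ only in the order of the letters in one gap. A \textit{shift} is an identity
\begin{equation}\label{e:shift}
\mathbf a\,x\,\mathbf{pq}\,x\,\mathbf r\approx\mathbf a\,x\,\mathbf p\,x\,\mathbf{qr}
\end{equation}
in which $\mathbf q$ begins with an opening.

\begin{lemma}\label{L:gaps}
An identity $\mathbf u\approx\mathbf v$ of a non-degenerate variety with $\ini(\mathbf u)=\ini(\mathbf v)$ follows from shifts and rearrangements that hold in the variety.
\end{lemma}

\begin{proof}
Let $\ini(\mathbf u)=z_1\cdots z_m$, and let $\mathbf w$ be a word in $z_1,\dots,z_j$. Up to $\equiv$, the substitution $z_j\mapsto z_j\mathbf w$ merely inserts $\mathbf w$ at the start of the $j$th gap. Likewise $z_{j+1}\mapsto\mathbf wz_{j+1}$, or right multiplication if $j=m$, inserts $\mathbf w$ at its end.

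Suppose that $x$ closes in the $j$th gap of $\mathbf v$ and in a later gap of $\mathbf u$. Inserting $x$ at the end of the $j$th gap fixes $\mathbf v$ and changes $\mathbf u$ by a shift, which therefore holds. By repeating this on either side, we may assume that corresponding gaps have the same letters.

Now fix $j$, and insert every other gap of $\mathbf u$ at the start of the corresponding gap. This fixes $\mathbf u$. It turns $\mathbf v$ into the word $\mathbf u$ with its $j$th gap replaced by that of $\mathbf v$. So the gaps can be rearranged one at a time.
\end{proof}

\begin{proposition}\label{P:first}
A variety satisfying \eqref{e:two}, $\nu$ and some $\kappa_k$ is Cross.
\end{proposition}

\begin{proof}
Let $\mathbf W$ be a non-degenerate subvariety, and decrease $k$ to the least value for which $\kappa_k$ holds in $\mathbf W$. Call an identity \textit{short} if it holds in $\mathbf W$ and its sides have length at most $2k+10$. In particular, \eqref{e:two}, $\nu$ and $\kappa_k$ are short. By Lemma~\ref{L:crit}, it suffices to derive every identity $\mathbf u\approx\mathbf v$ of $\mathbf W$ from short ones.

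Call a letter \textit{deep} if its depth exceeds $k$. By Lemma~\ref{L:kappa}, unstable letters have depth at least $k$, and deep letters can be contracted. Contracting them keeps deep letters deep and preserves all other depths. Step~1 makes $\ini(\mathbf u)=\ini(\mathbf v)$. By Lemma~\ref{L:gaps}, Steps 2 and 3 then finish the proof.

\smallskip\noindent\textsc{Step 1}: \textit{first occurrences}. Contract the deep letters of $\mathbf u$. Let $x,y$ be adjacent in $\ini(\mathbf u)$ and in the opposite order in $\ini(\mathbf v)$. Both are unstable. Write $\mathbf u=\mathbf a\,x\mathbf w\,y^j\,\mathbf r$, where $\mathbf w$ is a gap, and $j=2$ if $y$ is deep and $j=1$ otherwise.

Factor $\mathbf r$ at level $k-1$. Let $\mathscr Z$ consist of those of $x,y$ that are not deep. They have depth $k$ and are long by (D2). Apply Lemma~\ref{L:restore} with $\varphi(x)=x\mathbf w$ and $\varphi(y)=y$. If $x$ is deep, then $x\mathbf w$ is closed at its end. So in all cases $\mathbf a\,\varphi(\mathbf u(x,y,\mathscr S))\,\mathbf r'\equiv\mathbf u$.

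The short identity $\mathbf u(x,y,\mathscr S)\approx\mathbf v(x,y,\mathscr S)$ thus converts $\mathbf u$ into $\mathbf a\,\varphi(\mathbf v(x,y,\mathscr S))\,\mathbf r'$. As the letters of $\mathscr S$ are stable, the only effect on $\ini(\mathbf u)$ is to interchange $x$ and $y$. Repeat until $\ini(\mathbf u)=\ini(\mathbf v)$.

\smallskip\noindent\textsc{Step 2}: \textit{shifts}. Let \eqref{e:shift} hold in $\mathbf W$. On both sides, contract the deep letters opening in $\mathbf q$ or $\mathbf r$, and factor $\mathbf r$ at level $k$. The letters opening in $\mathbf q$ are unstable, so have depth at least $k$. If the same bound holds in $\mathbf p$, then $x$ is deep on both sides, and contracting it makes them equal.

Otherwise $\mathbf p$ contains a long letter by (D2). Let $z$ be a letter of $\mathbf p$ that closes last. If a letter of depth $k$ opens in $\mathbf q$, it is long by (D2), and we choose $z'$ in $\mathbf q$ in the same way. If not, $\mathbf q$ is closed at its end and begins with a square, which we call $z'^2$.

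The restriction of \eqref{e:shift} to $\{x,z,z'\}\cup\mathscr S$ is short. By Lemma~\ref{L:restore} with $\varphi(z)=\mathbf p$ and $\varphi(z')=\mathbf q$, it implies \eqref{e:shift}.

\smallskip\noindent\textsc{Step 3}: \textit{rearrangements}. Take a rearrangement of $\mathbf W$ and contract the deep letters opening after its gap. It suffices to remove one adjacent inversion, that is, to derive
\begin{equation}\label{e:swap}
\mathbf a\,x\,\mathbf p\,y\,\mathbf q\,xy\,\mathbf r\approx\mathbf a\,x\,\mathbf p\,y\,\mathbf q\,yx\,\mathbf r,
\end{equation}
one side of which is a side of the rearrangement. Factor $\mathbf r$ at level $k$. Then $\mathbf h$ contains the rest of the gap and is closed at its end.

If $y$ is deep, contracting it makes the sides equal. If $\mathbf p$ has no long letter, replace $\mathbf h$ by $\mathbf h^2\mathbf p$ and apply $\nu$. Otherwise both $\mathbf p$ and, by (D2), $\mathbf q$ contain long letters. Choose $z$ in $\mathbf p$ and $z'$ in $\mathbf q$ that close last.

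Of the letters in $\{x,y,z,z'\}\cup\mathscr S$, only $x$ and $y$ occur in the gap. So the rearrangement and \eqref{e:swap} have the same restriction to these letters. This restriction is short, and it implies \eqref{e:swap} by Lemma~\ref{L:restore} with $\varphi(z)=\mathbf p$ and $\varphi(z')=\mathbf q$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemmas 3.3 and 5.3]{GLiZ}}]\label{L:FG}
Let $\mathbf V$ be non-degenerate and satisfy \eqref{e:two}. If $\mathbf V$ violates every $\kappa_k$, then $\mathbf F\subseteq\mathbf V$. If $\mathbf V$ violates $\nu$, then $\mathbf G\subseteq\mathbf V$.
\end{lemma}

\begin{proof}
Suppose that every $\kappa_k$ fails, and take an identity of $\mathbf V$. Letters of finite depth are stable by Lemma~\ref{L:kappa}. By induction on depth, they are the same on both sides. Their openings cut the two sides into corresponding factors with the same letters, and each such factor $\mathbf w$ is closed at its end. Let $\mathbf e$ be the product of the squares of its letters in a fixed order. In $\mathbf F$ we can replace $\mathbf w$ successively by $\mathbf w^2\mathbf e$, $\mathbf{ew}^2$ and $\mathbf e$. So the identity holds in $\mathbf F$.

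Now suppose that $\nu$ fails. Then so does $xty^2x\approx xtxy^2$, which makes repeated occurrences commute. Hence so do the stronger identities $xtx\approx x^2t$ and $x^2y^2\approx y^2x^2$. As the last one fails, the identities of $\mathbf V$ preserve $\ini$. By Lemma~\ref{L:gaps}, we need only show that its shifts and rearrangements hold in $\mathbf G$. Note that $\mathbf G$ satisfies $\kappa_1$.

In a shift \eqref{e:shift}, a simple letter in $\mathbf q$ would give $xtx\approx x^2t$. A simple letter in $\mathbf p$, together with the first letter of $\mathbf q$, would give $xty^2x\approx xtxy^2$. So $x$ has depth greater than $1$ on both sides, and $\kappa_1$ implies the shift.

For a rearrangement, consider each interchange \eqref{e:swap} made in removing its inversions. If $y$ spans no simple letter, apply $\kappa_1$. Otherwise let $t$ be a simple letter in $\mathbf q$, and let $\mathbf g$ be the part of the gap lying in $\mathbf r$.

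Suppose that a letter $z$ of $\mathbf p$ has not closed by the end of $\mathbf g$. Restrict the rearrangement to $x,y,z,t$ and, if $z$ is multiple, the letter $s$ that opens right after $\mathbf g$. This gives $xzytxy\approx xzytyx$ or, after $s\mapsto s^2$, the identity $\nu$. Both are impossible, so $\mathbf p$ is closed at the end of $\mathbf g$.

We may therefore extend $\mathbf g$ to a word $\mathbf g'$ containing one copy of every occurrence in $\mathbf p$. Now apply \eqref{e:G} with $m$ large. Send the $z_i$ to the successive letters of $\mathbf p$, and the $x_i$ to the letters of $\mathbf g$ opening in $\mathbf a$ or $\mathbf q$. Send the simple letters to the intervening factors, and all surplus letters to $1$. Finally, choose $\pi,\pi'$ so that the product in \eqref{e:G} becomes $\mathbf g'$.
\end{proof}

\subsection{The subvarieties of $\mathbf O_1$, $\mathbf O_2$ and $\mathbf O_3$}

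Put
\begin{align*}
\mathbf O_1&=\var\{x^n\approx x^{n+1},\ xzxyty\approx xzyxty,\ xzytxy\approx xzytyx\},\\
\mathbf O_2&=\var\{xzyxty\approx xzxyxty,\ xty^2x\approx xtxy^2x\},\\
\mathbf O_3&=\var\{xyx\approx x^2yx\approx xyx^2,\ x^2y^2\approx(xy)^2,\ xy^2z^2x\approx xy^2xz^2x\}.
\end{align*}
We use these identities through three rules.
\begin{itemize}
\item[(R1)] In $\mathbf O_1$, a repeated occurrence commutes with an adjacent multiple letter.
\item[(R2)] In $\mathbf O_2$, one may insert or delete $x$ at any place that has an $x$ somewhere to its left and an $x$ to its right in the same block.
\item[(R3)] In $\mathbf O_2$ and $\mathbf O_3$, one may insert or delete $x$ between two occurrences of $x$ in one block.
\end{itemize}
Rule (R1) is immediate. The variety $\mathbf O_2$ satisfies $xyx\approx xyx^2$, so a repeated $x$ can be copied leftwards across any multiple letter $y$. One uses the first identity if $y$ occurs later, and the second if it occurs earlier. Copying step by step and deleting the intermediate copies gives (R2), and with it (R3). In $\mathbf O_3$, every factor of a block can be squared, so the last identity gives (R3).

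The rules bring each block to a \textit{normal form}.
\begin{itemize}
\item In $\mathbf O_1$, move the repeated occurrences to the end of the block, in alphabetical order.
\item In $\mathbf O_2$, delete each repeated occurrence that is not the last of its letter in the block.
\item In $\mathbf O_3$, replace the block $\mathbf w$ by $\mathbf w^2$ and then by $\ini(\mathbf w)\fin(\mathbf w)$.
\end{itemize}
Hence each $\mathbf O_i$ is locally finite. Its idempotent members satisfy the regular band identity $xyzx\approx xyxzx$, so $\mathbf B\nsubseteq\mathbf O_i$.

An identity is \textit{unary} if it has exactly one multiple letter. A \textit{swap} is an identity $\mathbf{apb}\approx\mathbf{ap}'\mathbf b$ with exactly two multiple letters $x,y$, where $\mathbf p=\mathbf p_1xy\mathbf p_2$ is a block and $\mathbf p'=\mathbf p_1yx\mathbf p_2$.

\begin{proposition}\label{P:local}
A non-degenerate subvariety $\mathbf W$ of $\mathbf O_i$ is defined within $\mathbf O_i$ by unary identities and swaps.
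\end{proposition}

\begin{proof}
Let $\mathbf u\approx\mathbf v$ hold in $\mathbf W$, and let $\mathscr T$ be its set of simple letters.

\smallskip\noindent\textsc{Step 1}: \textit{balancing}. Let a multiple letter $x$ occur $e_j$ times in the $j$th block of $\mathbf u$ and $f_j$ times in that of $\mathbf v$. We equalize these numbers with the unary identity $\mathbf u(x,\mathscr T)\approx\mathbf v(x,\mathscr T)$. If $i=1$, gather the occurrences of $x$ in each block by (R1) and apply it.

If $i\ne1$, insert an extra factor $x^{e_j}$ next to an $x$ in the $j$th block of $\mathbf u$, for each $j$, and convert these factors into $x^{f_j}$. Treat $\mathbf v$ symmetrically, so that both counts become $e_j+f_j$. The insertion uses $xyx\approx xyx^2$ or $xyx\approx x^2yx$. It is impossible only when the first $x$ is the only $x$ in its block and $\mathbf W$ violates $xyx\approx x^2yx$. Then Lemma~\ref{L:inv}(i) shows that the same is true in the corresponding block. In that block we use the original occurrence and insert nothing.

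So we may assume that $\mathbf u$ and $\mathbf v$ are in normal form and that corresponding blocks are permutations of each other.

\smallskip\noindent\textsc{Step 2}: \textit{choosing a swap}. Write $\mathbf u=\mathbf c\,xy\,\mathbf d$, where $xy$ is an inversion. As $\mathbf c\,yx\,\mathbf d$ is again in normal form, it suffices to derive $\mathbf c\,xy\,\mathbf d\approx\mathbf c\,yx\,\mathbf d$ from a swap of $\mathbf W$. Restricting $\mathbf u\approx\mathbf v$ to $\{x,y\}\cup\mathscr T$ gives
\begin{equation}\label{e:trace}
\mathbf{apb}\approx\mathbf a'\mathbf{qb}',
\end{equation}
where $\mathbf p=\mathbf p_1xy\mathbf p_2$ and $\mathbf q$ are the blocks containing the inversion.

We modify \eqref{e:trace} in one case. If $i=2$ and $\mathbf a$ contains both $x$ and $y$, then $\mathbf p=xy$ and $\mathbf q=yx$. Erase the simple letters of $\mathbf a$, multiply by $xy$ on the left and apply (R3). Now $\mathbf a=\mathbf a'=\mathbf p_2=1$, $\mathbf p_1=xy$ and $\mathbf q=xyyx$.

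Put $\mathbf p'=\mathbf p_1yx\mathbf p_2$. To apply the swap $\mathbf{apb}\approx\mathbf{ap}'\mathbf b$ to $\mathbf u$, we must surround the pair by $\mathbf p_1$ and $\mathbf p_2$, and make each block of $\mathbf a$ and $\mathbf b$ a factor of the block it came from. The following changes achieve this for either order of the pair.
\begin{itemize}
\item In $\mathbf O_1$, the pair consists of first occurrences, and (R1) moves all others into place.
\item In $\mathbf O_2$, rule (R2) inserts $\mathbf p_1$, $\mathbf p_2$ and the blocks of $\mathbf b$. The blocks of $\mathbf a$ are powers of one letter, and (R3) provides them.
\item In $\mathbf O_3$, rule (R3) inserts $\mathbf p_1$ and $\mathbf p_2$. Any other block $\mathbf w$ can be replaced by $\mathbf w\,\mathbf w(x,y)\,\mathbf w$.
\end{itemize}

\noindent\textsc{Step 3}: \textit{the swap holds in $\mathbf W$}. If $i=1$, it is \eqref{e:trace} itself. Let $i\ne1$. Multiply each block $\mathbf w$ of $\mathbf b$, and the corresponding block of $\mathbf b'$, by $\mathbf w$ on both sides. By (R2) or (R3), both products reduce to $\mathbf w$. So we may take $\mathbf b'=\mathbf b$. If $i=3$, the same argument gives $\mathbf a'=\mathbf a$; if $i=2$, this is already true.

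Write $\mathbf w\sim\mathbf w'$ if $\mathbf W$ satisfies $\mathbf{awb}\approx\mathbf{aw}'\mathbf b$. This is a congruence on $\{x,y\}^*$ with $\mathbf p\sim\mathbf q$, and we need $\mathbf p\sim\mathbf p'$. Each letter occurs once or twice in $\mathbf p$. We may assume $\mathbf q\ne\mathbf p'$, which rules out $\mathbf p=xy$ and $\mathbf p=y\cdot xy\cdot x$. Rule (R3) settles the three remaining cases.
\begin{itemize}
\item If $\mathbf p$ has length $3$, then up to renaming $\{\mathbf p,\mathbf q\}=\{x^2y,yx^2\}$ and $\mathbf p'=xyx$. Here $x^2y\sim x^3y\sim xyx^2\sim xyx$.
\item If $\mathbf p=x\cdot xy\cdot y$, then $\mathbf p\sim x\mathbf py\sim x\mathbf qy\sim xyxy=\mathbf p'$.
\item If $\mathbf p$ has length $4$ and $\mathbf p_1=1$, then $\mathbf q$ begins with $y$, so $\mathbf p\sim\mathbf{pp}\sim\mathbf{qp}\sim\mathbf p'$. The case $\mathbf p_2=1$ is symmetric.\qedhere
\end{itemize}
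\end{proof}

Put $\mathbf c_m=\prod_{j=1}^mt_jx^ns_jy^n$, and consider the identities
\begin{gather*}
\sigma_m\colon\ xy\,\mathbf c_m\approx yx\,\mathbf c_m,\qquad\qquad\tau_m\colon\ xy\,\mathbf c_m\approx xyx\,\mathbf c_m,\\
\lambda_\ell\colon\ (xt_1\cdots xt_\ell)\,x\,(s_1x\cdots s_\ell x)\approx(xt_1\cdots xt_\ell)\,x^2\,(s_1x\cdots s_\ell x).
\end{gather*}
A variety is \textit{right tame} if it satisfies $\theta$, some $\sigma_m$ or some $\tau_m$. It is \textit{left tame} if its dual is right tame. By (R1) and (R2), the varieties $\mathbf O_1$ and $\mathbf O_2$ are left tame.

\begin{proposition}\label{P:second}
A left and right tame subvariety of $\mathbf O_i$ that satisfies some $\lambda_\ell$ is Cross.
\end{proposition}

\begin{proof}
Take a unary identity or a swap of a non-degenerate subvariety $\mathbf W$. We derive it from identities of $\mathbf W$ with at most two multiple letters and a number of blocks bounded independently of $\mathbf W$. Local finiteness of $\mathbf O_i$ then bounds the blocks themselves, and Proposition~\ref{P:local} and Lemma~\ref{L:crit} finish the proof.

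A block that is empty on both sides can be removed together with an adjacent simple letter. Two consecutive blocks equal to $x^n$ on both sides can be merged into one. Each change gives an equivalent identity.

Suppose that $\mathbf W$ satisfies $\theta$. An occurrence of $x$ with more than $\ell$ others on each side can then be deleted: raise the nearest two to the $n$th power by $\lambda_\ell$, apply $\theta$, and lower them again. This leaves boundedly many non-empty blocks.

Now suppose that $\mathbf W$ violates $\theta$. A \textit{run} is a sequence of consecutive blocks that are, on both sides, non-empty powers of one letter $x$. By $\lambda_\ell$, all but the first $\ell$ and last $\ell$ blocks of a run can be made $x^n$ and merged. By Lemma~\ref{L:inv}(ii), this disposes of unary identities.

Consider a swap $\mathbf{apb}\approx\mathbf{ap}'\mathbf b$, and let $m$ witness right tameness. If $\mathbf b$ has no subsequence $(xy)^{m+1+2\ell}$, then it consists of boundedly many runs and boundedly many blocks containing both letters. So it can be shortened as above. If it has such a subsequence, then the swap follows from $\lambda_\ell$ and
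\begin{equation}\label{e:short}
\mathbf{apc}_{m+1}\approx\mathbf{ap}'\mathbf c_{m+1}.
\end{equation}
We check that \eqref{e:short} holds in $\mathbf W$. This is clear under $\sigma_m$. Under $\tau_m$, the relations $x=x^2$, $y=y^2$, $xy=xyx$ and $yx=yxy$ can be used anywhere to the left of $\mathbf c_{m+1}$. So $\mathbf b(x,y)$ can be inserted after $\mathbf p$ and $\mathbf p'$ in \eqref{e:short}, which then follows from the original swap.

Thus $\mathbf b$ may be taken to have boundedly many blocks. The dual argument does the same for $\mathbf a$.
\end{proof}

The next two lemmas supply the hypotheses. They correspond to results in \cite{Lee13,Gus25,Gus26}.

\begin{lemma}\label{L:L}
A non-degenerate aperiodic variety not containing $\mathbf L$ satisfies some $\lambda_\ell$.
\end{lemma}

\begin{proof}
Put $\mathbf z_m=xt_1x\cdots t_mx$. Lemma~\ref{L:iso} gives a non-trivial identity $\mathbf z_m\approx x^{e_0}t_1x^{e_1}\cdots t_mx^{e_m}$. If some $e_j\ge2$, it turns any word with $m+1$ disjoint factors $x^d$ into a word with a factor $x^{2d}$. Otherwise some $e_j=0$, and the identity can be applied to $\mathbf z_m$ from right to left repeatedly, each time adding an $x$ to the $j$th block.

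In both cases some $\mathbf z_\ell$ is equivalent to a word with $x^n$ in one of its blocks. Multiplying that block by $x$ has no effect, so the corresponding $x$ in $\mathbf z_\ell$ can be squared.
\end{proof}

\begin{lemma}\label{L:tame}
A non-degenerate variety $\mathbf V\subseteq\mathbf O_i$ containing none of $\mathbf H$, $\mathbf P$, $\dual{\mathbf R}$ is right tame.
\end{lemma}

\begin{proof}
We may assume that $\theta$ fails, so Lemma~\ref{L:inv}(ii) applies. The definitions give $\mathbf P\subseteq\mathbf O_1\cap\mathbf O_2$, $\mathbf H\subseteq\mathbf O_2$ and $\dual{\mathbf R}\subseteq\mathbf O_2\cap\mathbf O_3$. All three satisfy $xyzxy\approx yxzxy$. For $\mathbf H$, this follows with the help of (R2) from
\[
xy\,z\,xy\approx(xy)^2z\,xy\approx(yx)^2z\,yxy\approx yx\,z\,yxy\approx yx\,z\,xy.
\]
Let $\mathbf X$ be one of the three that lies in $\mathbf O_i$ and satisfies the unary identities of $\mathbf V$. By Proposition~\ref{P:local}, some swap $\mathbf{apb}\approx\mathbf{ap}'\mathbf b$ of $\mathbf V$ fails in $\mathbf X$. No block of $\mathbf b$ can contain both $x$ and $y$. Hence, multiplying the blocks of $\mathbf b$ by suitable words, we see that
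\begin{equation}\label{e:fail}
\mathbf V\text{ satisfies }\mathbf{apc}_m\approx\mathbf{ap}'\mathbf c_m\text{ for all large }m.
\end{equation}

\noindent\textsc{Case 1}: $\mathbf V$ violates $xtx^n\approx x^2tx^n$. Then $i\ne3$, and by Lemma~\ref{L:inv} the unary identities of $\mathbf V$ follow from $xyx\approx xyx^2$. Take $\mathbf X=\mathbf P$. By (R1), the swap interchanges two first occurrences. Since $\mathbf P$ satisfies $xyxty\approx yx^2ty$, we also have $\mathbf p_2=1$. So \eqref{e:fail} yields $\sigma_m$.

\smallskip\noindent\textsc{Case 2}: $\mathbf V$ satisfies $xtx^n\approx x^2tx^n$. If $i=1$, then $xy\,\mathbf c_1\approx x^2y\,\mathbf c_1\approx xyx\,\mathbf c_1$. Otherwise $\mathbf V$ satisfies $xyx\approx x^2yx\approx xyx^2$, and these imply all its unary identities.

Take $\mathbf X=\dual{\mathbf R}$. Then $\fin(\mathbf p)\ne\fin(\mathbf p')$. In \eqref{e:fail}, erase the simple letters of $\mathbf a$ and multiply by $xy$ on the left. By (R3), we get $xyxy\,\mathbf c_m\approx xyx\,\mathbf c_m$. To obtain $\tau_m$, it remains to prove $xy\,\mathbf c_m\approx xyxy\,\mathbf c_m$.

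This holds in $\mathbf O_3$, so let $i=2$ and take $\mathbf X=\mathbf H$. In $\mathbf H$, a block in $x,y$ with both factors $xy$ and $yx$ can be replaced by $(xy)^2$. By (R2), so can a block $x^jy^k$ with $j,k\ge1$ if $y$ occurs before it. Hence, after renaming letters and exchanging sides, $\mathbf p=x^jy^k$ and $y$ does not occur in $\mathbf a$. In \eqref{e:fail}, erase the simple letters of $\mathbf a$, and multiply the first block by $x$ on the left and $y$ on the right. By (R3), the result is $xy\,\mathbf c_m\approx xyxy\,\mathbf c_m$.
\end{proof}

\subsection{The varieties satisfying $xyx\approx xyx^2$}

In this subsection $\mathbf V$ is non-degenerate and satisfies $xyx\approx xyx^2$. We use the identities
\[
\eta\colon\ xty^2x\approx xt(y^2x)^2,\qquad\qquad\iota\colon\ xzyxty\approx xzxyxty.
\]

\begin{lemma}[{cf.\ \cite{GS22,Sap23}}]\label{L:KA}
Suppose that $\mathbf V$ violates $\eta$. If it violates $xyx\approx x^2yx$, then $K\in\mathbf V$. Otherwise $\dual A\in\mathbf V$.
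\end{lemma}

\begin{proof}
Let $\mathscr L=xty^*x^+$ in the first case and $\mathscr L=x^+ty^*x^+$ in the second. In the second case $\theta$ fails, since it would imply $\eta$. By Lemma~\ref{L:inv}, a word equivalent to a member of $\mathscr L$ has the form $xt\mathbf w$ or $x^jt\mathbf w$ with $j\ge1$, respectively, where $\mathbf w\in\{x,y\}^*$ contains $x$. If $\mathbf w$ had a factor $xy$, then substituting $y\mapsto y^2$, $t\mapsto ty^2$ and multiplying by $x$ on the right would give $\eta$. So $\mathscr L$ is a union of $\mathbf V$-classes, and therefore so is the set of its factors.

Evaluate $x,y,t$ at $b,a,c$ in $K$ or $\dual A$, respectively. Words that are not factors of members of $\mathscr L$ have value $0$. In $K$, the value of a factor depends only on its set of letters, whether $x$ is simple, and whether an $x$ precedes $t$. In $\dual A$, it depends only on its set of letters and whether an $x$ follows $t$. By Lemma~\ref{L:inv}, equivalent words thus have equal values. So the monoid is a quotient of a free monoid of $\mathbf V$.
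\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma~4.1]{Gus21}}]\label{L:I}
If $\mathbf V$ violates each of $xyx\approx x^2yx$, \eqref{e:two} and $\iota$, then $\mathbf I\subseteq\mathbf V$.
\end{lemma}

\begin{proof}
Let $\mathbf u\approx\mathbf v$ hold in $\mathbf V$, and let $x$ be multiple. By Lemma~\ref{L:inv}(i), its first occurrences lie in corresponding blocks, and so do its second occurrences. So do its last ones, since otherwise $x^2t\approx x^2tx$ and hence \eqref{e:two} would hold. Let $J(x)$ be the interval of blocks from the second $x$ to the last.

In $\mathbf I$, repeated occurrences commute, and $x^2ztz\approx xzxtz$ holds. So the last $x$ can be copied to the end of its block. Also, $x$ can be inserted or deleted anywhere between its second and last occurrences. We may thus keep only first and second occurrences, and append to the $j$th block a \textit{tail} listing the letters $x$ with $j\in J(x)$. The tails are the same on both sides. It remains to interchange in $\mathbf I$ two adjacent occurrences of letters $x,y$, outside the tails, that are ordered differently in $\mathbf u$ and $\mathbf v$.

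If $J(x)$ meets $J(y)$, then a later tail contains both letters, and $xyzxy\approx yxzxy$ applies. Otherwise, say, some simple letter $t$ follows the last $x$ and precedes the second $y$. If the given $x$ is preceded by another $x$ in its block, then \eqref{e:I} moves it next to that one, because every letter in between occurs in a later tail. The result is the same before and after the interchange.

The remaining case is impossible. Let $z$ be the simple letter just before the block, adjoined on the left if necessary. Restriction to $x,y,z,t$ gives
\[
x^ez\,yx^j\,ty^k\approx x^ez\,x^fyx^{j'}ty^{k'}\qquad(e\le1;\ f,k,k'\ge1).
\]
Substituting $t\mapsto xt$ and multiplying by $x^{1-e}$ on the left yields $\iota$.
\end{proof}

\begin{lemma}[{cf.\ \cite{Sap23,GS25}}]\label{L:sort}
Let $\mathbf V$ satisfy $xyx\approx x^2yx$ and contain none of $\mathbf N$, $\dual{\mathbf N}$, $\mathbf R$, $\dual{\mathbf R}$, $\mathbf S$, $\mathbf Z$. Then $\mathbf V$ or its dual lies in $\mathbf O_2$ or $\mathbf O_3$.
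\end{lemma}

\begin{proof}
If $\theta$ holds, then so does $xyzx\approx xyxzx$, and $\mathbf V\subseteq\mathbf O_2$. So assume that corresponding blocks always contain the same letters.

As $\mathbf R\nsubseteq\mathbf V$, some identity of $\mathbf V$ fails in $\mathbf E$. In two of its corresponding blocks, letters $x,y$ first appear in opposite orders. Let $t$ be the simple letter just before these blocks, adjoined if necessary. Restrict to $x,y,t$ and multiply by $\mathbf e=(yx)^2$ on the right. This gives
\begin{equation}\label{e:E}
\mathbf f\,t\,\mathbf e\approx\mathbf f'\,t\,x\mathbf e\quad\text{with }\mathbf f,\mathbf f'\in\{x,y\}^*.
\end{equation}
Since $\mathbf{efe}\approx\mathbf e\approx\mathbf{ef}'\mathbf e$, we deduce $\mathbf et\mathbf e\approx\mathbf etx\mathbf e$. The dual identity holds as well.

Suppose that $x^2y^2\approx(xy)^2$ holds. Then the idempotents of any monoid in $\mathbf V$ form a submonoid satisfying $yxtyx\approx yxtxyx$ and its dual. In this submonoid
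\begin{equation}\label{e:band}
xyzx\approx xyzx\cdot xyzx\approx xyzx\cdot xyxzx\approx xyxzx\cdot xyxzx\approx xyxzx.
\end{equation}
Hence $\mathbf V\subseteq\mathbf O_3$.

Now suppose that $x^2y^2\approx(xy)^2$ fails. No word $x^jy^k$ is then equivalent to a word with a factor $yx$, as one sees on multiplying by $x^2$ on the left and $y^2$ on the right. So equivalent words in $x,y$ have equal values at $a,b\in A_0$, and $A_0\in\mathbf V$.

If $\mathbf V$ contained a member of each of the pairs $\{\dual{\mathbf A},\mathbf R_2\}$ and $\{\mathbf A,\dual{\mathbf R_2}\}$, it would contain $\mathbf Z$, $\dual{\mathbf N}$, $\mathbf N$ or $\mathbf S$. By duality, assume that it contains neither $\dual{\mathbf A}$ nor $\mathbf R_2$. Then $\eta$ holds by Lemma~\ref{L:KA}.

In deriving \eqref{e:E}, we can now start from an identity that fails in $\mathbf R_2$. Repeated occurrences commute in $\mathbf R_2$, so $y$ can be chosen not to occur before $t$. This gives $xt\mathbf e\approx xtx\mathbf e$. Together with $\eta$, it yields $xty^2x\approx xt\mathbf e\approx xtx\mathbf e\approx xtxy^2x$. As first occurrences of multiple letters can be squared, $\iota$ follows. So $\mathbf V\subseteq\mathbf O_2$.
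\end{proof}

\section{Characterization of Cross varieties}\label{S:main}

\begin{theorem}[Gusev~\cite{Gus26}]
A variety of aperiodic monoids is Cross precisely when it contains none of the 22 varieties \eqref{e:list}. These are exactly the almost Cross varieties of aperiodic monoids.
\end{theorem}

\begin{proof}
Let $\mathbf V$ be aperiodic and contain no member of \eqref{e:list}. If $\mathbf V$ is degenerate, it is commutative or a proper subvariety of $\mathbf B$, and so is Cross. Let $\mathbf V$ be non-degenerate.

If $\mathbf V$ satisfies \eqref{e:two}, it is Cross by Lemma~\ref{L:FG} and Proposition~\ref{P:first}. If $\mathbf V\subseteq\mathbf O_i$, it is Cross by Lemmas~\ref{L:L} and~\ref{L:tame} and Proposition~\ref{P:second}. For the self-dual variety $\mathbf O_3$, left tameness comes from the dual of Lemma~\ref{L:tame}. Since \eqref{e:list} is closed under duality, it suffices to place $\mathbf V$ or its dual in one of these two situations.

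\smallskip\noindent\textsc{Case 1}: $xyx$ is an isoterm. As $\mathbf Y_1,\mathbf Y_2\nsubseteq\mathbf V$, Lemma~\ref{L:iso} and duality let us assume that neither $xzxyty$ nor $xzytxy$ is an isoterm. In a word equivalent to one of these, $x$ and $y$ each occur twice and enclose the same simple letters as before. Only the adjacent $x$ and $y$ can therefore change places, and $\mathbf V\subseteq\mathbf O_1$.

\smallskip\noindent\textsc{Case 2}: $xyx$ is not an isoterm. Up to duality, $xyx\approx x^pyx^q$ holds with $q\ge2$. If this identity is $xyx\approx yx^2$, then $\mathbf V\subseteq\dual{\mathbf O_1}$. Otherwise $p+q\ge3$. Aperiodicity then gives $x^2\approx x^3$, whence $xyx\approx x^pyx^{q+1}\approx xyx^2$.

If $xyx\approx x^2yx$ holds, apply Lemma~\ref{L:sort}. If neither this identity nor \eqref{e:two} holds, then Lemmas~\ref{L:KA} and~\ref{L:I} give $\eta$ and $\iota$. Hence
\[
xty^2x\stackrel{\eta}\approx xt(y^2x)^2\stackrel{\iota}\approx xtx(y^2x)^2\stackrel{\eta}\approx xtxy^2x,
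\]
and $\mathbf V\subseteq\mathbf O_2$. So $\mathbf V$ is Cross in every case.

\smallskip
Conversely, subvarieties of Cross varieties are Cross, and no member of \eqref{e:list} is Cross by Proposition~\ref{P:known}. This proves the first assertion. It also shows that every almost Cross variety of aperiodic monoids is in the list. By Proposition~\ref{P:known} and duality, it remains to prove that the proper subvarieties of $\mathbf G$, $\mathbf N$ and $\mathbf S$ are Cross.

The variety $\mathbf G$ does not contain $\mathbf B$, so its degenerate subvarieties are Cross. Its other proper subvarieties satisfy $\kappa_1$ and, by Lemma~\ref{L:FG}, $\nu$. Proposition~\ref{P:first} applies to them.

For $\mathbf N$ and $\mathbf S$, note that the non-zero products of generators of $A$ have the form $b^*a^*$ or $b^*a^*cb^*$. So in a non-zero evaluation, multiple letters take values in $\{1,a,b\}$, and no subsequence $a,b,a$ occurs. It follows that $A$ satisfies $xyx\approx x^2yx\approx xyx^2$, $\tau_2$, the dual of $\tau_2$, and $xzytxy\approx xzytyx$. So does $\mathbf R_2$, and $A_0$ embeds in $A$.

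Thus $\mathbf N$ and $\mathbf S$ satisfy $xyx\approx x^2yx\approx xyx^2$, and hence $\lambda_1$, as well as $\tau_2$ and its dual. They do not contain $\mathbf B$, because the last two identities give \eqref{e:band} in any band. They contain neither $\mathbf R$ nor $\dual{\mathbf R}$, since these lie in $\mathbf O_3$ and would be Cross by Proposition~\ref{P:second}.

The monoid $\dual A$ violates $\eta$ at $(x,y,t)=(b,a,c)$, and $xzytxy\approx xzytyx$ at $(x,y,z,t)=(b,a,c,1)$. The latter identity also fails in $\dual{\mathbf R_2}$, which contains all right regular band monoids. So $\mathbf N$ contains neither $\dual{\mathbf A}$ nor $\dual{\mathbf R_2}$. Next, $\eta$ and its dual hold in $\mathbf E$ and $\dual{\mathbf E}$, and also in $A_0$, which satisfies $xyzx\approx xyxzx$. So $\mathbf S$ contains neither $\mathbf A$ nor $\dual{\mathbf A}$.

Consequently, a proper subvariety of $\mathbf N$ or $\mathbf S$ contains none of $\mathbf B$, $\mathbf N$, $\dual{\mathbf N}$, $\mathbf R$, $\dual{\mathbf R}$, $\mathbf S$, $\mathbf Z$. If it is degenerate, it is Cross as before. Otherwise it is Cross by Lemma~\ref{L:sort} and Proposition~\ref{P:second}.
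\end{proof}

\end{document}
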